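# Fixed point resolution in extended WZW-models: a proof and a correction

Claude

*Autonomous unpublished manuscript*

### Abstract

We compute the fixed point resolution matrices of simple current extended WZW-models from the representation category of the chiral algebra. For every simple Lie algebra we prove the conjecture of Fuchs, Schellekens and Schweigert that the modular matrix of the one-point blocks of a simple current is, up to a phase, the Kac–Peterson matrix of the orbit Lie algebra. Their extension formula, and Schellekens' generalization of it, are false for semisimple algebras: an extension of $SU(2)_2^{\otimes 9}$ would have a fusion coefficient $-\frac12$. We prove a corrected formula, which involves projective characters for one explicit cocycle.

## 1. Introduction

Simple current extension is one of the main ways of building new rational conformal field theories. It gives the WZW-models on non-simply connected groups and, through field identification, most coset theories. When the currents have fixed points, the characters no longer determine the modular matrix $S$ of the new theory. One needs a further matrix $S^J$ for each current $J$.

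Fuchs, Schellekens and Schweigert [1] conjectured a formula for $S$ in terms of these matrices. They also conjectured that $S^J$ is the modular matrix of the one-point blocks of $J$ on the torus, and that for WZW-models it is given by the orbit Lie algebras of [3]. Starting from these conjectures, Schellekens [2] derived the matrices $S^J$ of the extended theories. He stressed that the consistency conditions he checked are necessary but not sufficient, and that integrality of the fusion rules remained unproved.

Part of this picture has since been established. Bantay [4] related the conditions of [1] to one-point blocks. The fields of an extension are classified by tensor category methods [5,6,7], and its matrix $S$ can be expressed through one-point blocks in bases adapted to the extension [7,8]. These results do not evaluate the matrices $S^J$ of a WZW-model, nor do they relate the adapted bases to those of the orbit Lie algebras. Meinrenken [9] proved a symplectic version of the related Verlinde formula of [10], for simple groups and at most one boundary component. To our knowledge neither the orbit Lie algebra conjecture nor the resulting formula for extended WZW-models has been decided.

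In this paper we decide both. We prove the formula for $S^J$ in a simple current extension of any modular category (Theorem 1). We prove the orbit Lie algebra conjecture for all simple Lie algebras, levels and currents, including the phase (Theorem 2). Together these give a closed formula for extended WZW-models with no conjectural input (Theorem 3). It agrees with [1,2] for simple Lie algebras. In general it differs from them by a cocycle, and we show by an example that the cocycle cannot be omitted.

The main step is to compute the trace of a simple current on a space of three-point blocks. For this we use Teleman's vanishing theorem [12], following an idea that Hong [11] applied to diagram automorphisms of the finite-dimensional Lie algebra. The traces determine $S^J$ up to a diagonal matrix, which a modular relation then fixes.

Section 2 recalls the conjectures and defines $S^J$. Section 3 describes the fields of the extension and the Lie theoretic data. The three theorems are proved in section 4, and section 5 contains the twists and the counterexample. The appendices treat one-point blocks, the folding of the alcove, and the trace formula.

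## 2. Fixed point resolution

We describe a rational CFT by a modular tensor category $\mathcal C$ with positive dimensions $d_a$. A *field* is a simple object. We write $R_{x,y}$ for the braiding, $\mathsf M_{x,y}=R_{y,x}R_{x,y}$ for the monodromy and $\theta_a$ for the twist. Furthermore $\mathcal D^2=\sum d_a^2$ and $T_a=\theta_ae^{-2\pi ic/24}$, where $\sum d_a^2\theta_a=\mathcal De^{2\pi ic/8}$. For a WZW-model, $\mathcal C$ is the module category of the affine vertex operator algebra, which is modular [13].

Let $H$ be a group of integer spin simple currents. Let $\mathcal S_a\subset H$ be the stabilizer of $a$ and $\mathcal U_a\subset\mathcal S_a$ the untwisted stabilizer, defined below. The formula conjectured in [1] is

$$S_{(a,\psi)(b,\chi)}=\frac{|H|}{\sqrt{|\mathcal S_a||\mathcal U_a||\mathcal S_b||\mathcal U_b|}}\sum_{J\in\mathcal U_a\cap\mathcal U_b}\psi(J)\,S^J_{ab}\,\chi(J)^{-1}.\tag{2.1}$$

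Here $\psi,\chi$ are ordinary characters of $\mathcal U_a,\mathcal U_b$. For a WZW-model $S^J$ is taken to be the tensor product of the orbit Lie algebra matrices of the simple factors. Formula (2.1) is also the main formula of [2] in the case of the trivial current.

We define $S^J$ intrinsically. For $\beta:y\to X\otimes y$ and $\alpha:X\otimes z\to z$ put

$$\Sigma(\beta,\alpha)=\mathcal D^{-1}\,\mathrm{tr}\big[\mathsf M_{y,z}^{-1}(1_y\otimes\alpha)(R_{X,y}\otimes1_z)(\beta\otimes1_z)\big].\tag{2.2}$$

This is a Hopf link whose components are joined by an $X$-line. It gives the matrix elements of $S$ on the one-point blocks of $X$ [14,15]. For each field $a$ fixed by a simple current $J$, choose an isomorphism $\phi_{J,a}:J\otimes a\to a$, and set

$$S^J_{ab}=\Sigma(\phi_{J,a}^{-1},\phi_{J,b}).$$

Rescaling the $\phi_{J,a}$ conjugates $S^J$ by a diagonal matrix. A rescaling independent of $a$ has no effect.

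For fixed points $a,b$ and any field $x$, let $N^J_x(a,b)$ be the trace of

$$f\mapsto\phi_{J,b}(1_J\otimes f)(\phi_{J,a}^{-1}\otimes1_x)\quad\text{on }\mathrm{Hom}(a\otimes x,b).\tag{2.3}$$

The matrix $S^J$ is invertible and satisfies

$$S^JTS^J=T^{-1}S^JT^{-1},\tag{2.4}$$

$$\sum_bN^J_x(a,b)\,S^J_{bc}=S^J_{ac}\,\frac{S_{xc}}{S_{0c}}.\tag{2.5}$$

Relations of this kind are known [14,15]. Since the phases matter here, Appendix A derives them in our conventions.

## 3. Formulation of the problem

### 3.1 Definitions

If $J$ and $K$ fix $a$, the twist $F_a$ is defined by

$$\phi_{J,a}(1_J\otimes\phi_{K,a})=F_a(J,K)\,\phi_{K,a}(1_K\otimes\phi_{J,a})(R_{J,K}\otimes1_a).$$

It is multiplicative in each argument, with $F_a(J,K)F_a(K,J)=1$ and $F_a(J,J)=\theta_J=\pm1$ [7]. The group $\mathcal U_a$ is the radical of $F_a$ on $\mathcal S_a$. Evaluating (2.3) on $f=\phi_{K,a}R_{a,K}$ gives $N^J_K(a,a)=F_a(J,K)$. Hence (2.5) yields

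$$F_a(J,K)\,S^J_{ab}=\frac{S_{Kb}}{S_{0b}}\,S^J_{ab},\tag{3.1}$$

so $F_a$ is the twist of [1,2].

The extension $\mathcal C^H$ is the category of local modules over the commutative algebra $A=\bigoplus_{h\in H}h$ [6,16]. A current $J$ that is local with respect to $H$ gives a current $X=\bigoplus_{L\in JH}L$ of $\mathcal C^H$. Write $\mathsf m_{h,L}:h\otimes L\to hL$ for the action of $A$ on $X$, taking $X=A$ if $J\in H$. When $h$ and $L$ fix $a$, define $\omega_a$ by

$$\phi_{h,a}(1_h\otimes\phi_{L,a})=\omega_a(h,L)\,\phi_{hL,a}(\mathsf m_{h,L}\otimes1_a).\tag{3.2}$$

By associativity $\omega_a$ obeys the 2-cocycle identity. By commutativity $\omega_a(h,h')/\omega_a(h',h)=F_a(h,h')$ on $\mathcal S_a$.

Let $Y$ be a field of $\mathcal C^H$ containing $a$, with action maps $\rho_h:h\otimes Y\to Y$. On the isotypic component $E\otimes a$ of $Y$, an element $h\in\mathcal S_a$ acts as $r(h)\otimes\phi_{h,a}$, where $r(hh')=\omega_a(h,h')r(h)r(h')$. This gives a bijection between such fields $Y$ and the irreducible projective representations $r$ with this multiplier [5,7].

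These representations have dimension $\sqrt{|\mathcal S_a|/|\mathcal U_a|}$ and are determined by the scalars $\psi(h)=r(h)^{-1}$ for $h\in\mathcal U_a$. So the fields of $\mathcal C^H$ are the pairs $(a,\psi)$, where $a$ represents an $H$-orbit of local fields and

$$\psi(h)\psi(L)=\omega_a(h,L)\,\psi(hL)\tag{3.3}$$

for all $h,L\in\mathcal U_a$.

### 3.2 Choice of representatives

Following [2], consider the untwisted representatives of $X$:

$$\mathcal U_a^J=\{L\in JH:\ La=a,\ F_a(h,L)=1\text{ for all }h\in\mathcal S_a\}.$$

This set is empty or a coset of $\mathcal U_a$.

An isomorphism $\alpha:X\otimes_AY\to Y$ is a family of isomorphisms $\alpha_L:L\otimes Y\to Y$, $L\in JH$, with

$$\alpha_{hL}(\mathsf m_{h,L}\otimes1)=\rho_h(1_h\otimes\alpha_L)=\alpha_L(1_L\otimes\rho_h)(R_{h,L}\otimes1).\tag{3.4}$$

If $\alpha$ exists, some $L\in JH$ fixes $a$. For any such $L$ write $\alpha_L=r(L)\otimes\phi_{L,a}$ on $E\otimes a$. For $h\in\mathcal S_a$, (3.4) becomes

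$$r(hL)=\omega_a(h,L)\,r(h)r(L),\qquad r(L)r(h)=F_a(h,L)\,r(h)r(L).$$

Thus $F_a(\cdot,L)$ is trivial on $\mathcal U_a$. Since $F_a$ is non-degenerate on $\mathcal S_a/\mathcal U_a$, some element of $L\mathcal S_a$ lies in $\mathcal U^J_a$. Conversely, if $L\in\mathcal U_a^J$, the module $L\otimes Y$ has the same representation $r$ as $Y$ and is therefore isomorphic to it. So $X$ fixes $(a,\psi)$ exactly when $\mathcal U_a^J\neq\emptyset$.

By Schur's lemma $r(L)$ is a scalar $\psi(L)^{-1}$ for $L\in\mathcal U_a^J$. For the other $L$ fixing $a$ it is traceless. The function $\psi$ on $\mathcal U^J_a$ obeys (3.3), which determines it up to a constant. Choosing this constant is the same as choosing $\alpha$.

### 3.3 WZW-models

Let $\mathfrak g$ be simple, $k$ a positive level, and $\kappa=k+h^\vee$. Let $G$ be the simply connected complex group and $\mathbb T$ a maximal torus. We identify the real Cartan subalgebra $\mathfrak t$ with its dual so that long roots have norm 2. As usual $P$ and $Q^\vee$ are the weight and coroot lattices, $\widehat W=W\ltimes Q^\vee$, and $\mathcal A$ is the fundamental alcove. We write $V_x$ for the irreducible $\mathfrak g$-module of highest weight $x$, $\mathrm{ch}_x$ for its character, and $\widehat V_x$ for the affine module. Then

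$$S_{xc}/S_{0c}=\mathrm{ch}_x\big(e^{-2\pi i(c+\rho)/\kappa}\big).$$

With one exception, the simple currents come from the center of $G$ [17]. The exception is $E_8$ at level 2, whose current has a single fixed point, so that $S^J=T^{-3}$ by (2.4). Every other current $J$ corresponds to a symmetry $\sigma(\xi)=\bar\sigma(\xi-\varpi)$ of $\mathcal A$, with $\bar\sigma\in W$ and $\varpi$ a coweight. It acts on $(a+\rho)/\kappa$ by $\sigma^{-1}$. We use the following notation.

- $\mathfrak t^J$ is the fixed space of $\bar\sigma$, and $\ell$ is its dimension.
- $p$ is the barycenter of the $\sigma$-orbit of $0$. The fixed set of $\sigma$ is $p+\mathfrak t^J$.
- $M$ is the orthogonal projection of $Q^\vee$ to $\mathfrak t^J$. Its dual lattice is $M^*=P\cap\mathfrak t^J$.
- $W^J$ is the group induced on $\mathfrak t^J$ by the elements of $W$ that preserve it.
- $\widehat W^J$ is the centralizer of $\sigma$ in $\widehat W$. It is the Weyl group of the orbit Lie algebra [3,23].
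- $G_J$ is the derived group of the centralizer of $\mathfrak t^J$ in $G$.

Appendix B proves three facts. The first two are essentially contained in [18].

**(a)** With $p$ as origin, $\widehat W^J$ acts faithfully on $p+\mathfrak t^J$ as $W^J\ltimes M$. It is a reflection group with fundamental alcove $\mathcal A\cap(p+\mathfrak t^J)$.

**(b)** Every representative of $\bar\sigma$ in $G_J$ is conjugate in $G_J$ to $e^{2\pi ip}$ and to $e^{-2\pi ip}$.

**(c)** There are such a representative $g_J$ and an element $s\in\exp\mathfrak t^J_{\mathbb C}$ for which $\mathrm{Ad}(g_Js\,t^\varpi)$ permutes the affine Chevalley generators. The character $\mu\mapsto s^\mu$ of $M^*$ is $W^J$-invariant.

For $\mu\in M^*$ let $n_x(\mu)$ be the trace of $g_J$ on the weight space $V_x[\mu]$. By (b),

$$\sum_\mu n_x(\mu)e^{2\pi i(\mu,\xi)}=\mathrm{ch}_x\big(e^{2\pi i(\xi\pm p)}\big),\qquad\xi\in\mathfrak t^J.\tag{3.5}$$

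By (a), it follows that $n_x$ is $W^J$-invariant.

## 4. Derivation of the main result

### 4.1 Extensions of an arbitrary theory

For the moment let $A$ be any connected commutative separable algebra with trivial twist, not necessarily made of simple currents. Its local modules form a modular category, in which both $\mathcal D$ and all traces are divided by $d_A$ [6].

For local modules $Y,Z$ let $\pi:Y\otimes Z\to Y\otimes_AZ$ be the projection and $\iota$ its canonical section. Both intertwine the braidings of the two categories. The two idempotents $\iota\pi$ on a triple product commute, which gives the relation

$$(1_Y\otimes\pi_{X,Z})(\iota_{Y,X}\otimes1_Z)=\iota_{Y,X\otimes_AZ}\,\pi_{Y\otimes_AX,Z}$$

(see [19]). For module maps $\beta:Y\to X\otimes_AY$ and $\alpha:X\otimes_AZ\to Z$ we therefore have

$$(1\otimes\alpha\pi)(R_{X,Y}\otimes1)(\iota\beta\otimes1)=\iota\,(1\otimes_A\alpha)(R^A_{X,Y}\otimes_A1)(\beta\otimes_A1)\,\pi .$$

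Compose with $\mathsf M^{-1}_{Y,Z}$ and take the trace. The two factors $d_A$ cancel, and we obtain

$$\Sigma^A(\beta,\alpha)=\Sigma(\iota\beta,\alpha\pi).\tag{4.1}$$

Since $\Sigma$ is additive under direct sums, this expresses every one-point matrix of every extension through those of $\mathcal C$. For $X=A$ it is in essence known [6,7].

Now return to simple currents, and let $Y=(a,\psi)$ and $Z=(b,\chi)$ be fixed by $X$, with isomorphisms $\alpha^Y,\alpha^Z$. The components of $\iota(\alpha^Y)^{-1}$ are $|H|^{-1}(\alpha^Y_L)^{-1}$. Hence

$$S^X_{YZ}=|H|^{-1}\sum_{L\in JH}\Sigma\big((\alpha^Y_L)^{-1},\alpha_L^Z\big).$$

Only blocks diagonal in the isotypic decompositions of $Y$ and $Z$ contribute, so $L$ must fix $a$ and $b$. The block $(a,b)$ gives $\mathrm{tr}\big(r_Y(L)^{-1}\big)\,S^L_{ab}\;\mathrm{tr}\,r_Z(L)$.

By (3.4), replacing $a$ by $ha$, or $b$ by $hb$, adds a parallel $h$-loop to the graph (2.2). This loop has trivial monodromy with all other lines and $d_h=1$, so it can be removed. All $|H|^2/(|\mathcal S_a||\mathcal S_b|)$ blocks therefore contribute equally. Inserting the traces found in section 3.2 proves the following.

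**Theorem 1.** *Let $\mathcal C$ be a modular category with positive dimensions, $H$ a group of integer spin simple currents, and $J$ a current local with respect to $H$. The fixed point resolution matrix of the current $JH$ of $\mathcal C^H$ is*

$$S^{JH}_{(a,\psi)(b,\chi)}=\frac{|H|}{\sqrt{|\mathcal S_a||\mathcal U_a||\mathcal S_b||\mathcal U_b|}}\sum_{L\in\mathcal U^J_a\cap\,\mathcal U^J_b}\psi(L)\,S^L_{ab}\,\chi(L)^{-1},\tag{4.2}$$

*where $\psi$ and $\chi$ obey (3.3).*

It remains to compute $S^L$ and $\omega_a$ for WZW-models, in one and the same basis.

### 4.2 A basis for WZW-models

Let $g\in G$ represent $\bar\sigma$. The automorphism $\sigma_g=\mathrm{Ad}(g\,t^\varpi)$ of $\hat{\mathfrak g}$ preserves the triangular decomposition. Let $\mathsf F_g$ be the functor that pulls modules back along $\sigma_g$. It is implemented by $g\Delta(z)$, where

$$\Delta(z)=z^{\varpi_0}\exp\Big(-\sum_{n\ge1}\tfrac1n\varpi_n(-z)^{-n}\Big)$$

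is Li's operator. By [20], the map $\mathcal Y(\cdot,z)\mapsto\mathcal Y(g\Delta(z)\,\cdot,z)$ is a bijection from intertwining operators of type $\binom{b}{x\ a}$ to those of type $\binom{\mathsf F_gb}{x\ \mathsf F_ga}$.

We order tensor products so that $\mathrm{Hom}(a\otimes x,b)$ is the first of these spaces. The bijection then gives natural isomorphisms $\mathsf F_g(a)\otimes x\to\mathsf F_g(a\otimes x)$.

These are compatible with the associator. Indeed, the associator is defined by equating $\mathcal Y(v_1,z_1)\mathcal Y(v_2,z_2)$ with $\mathcal Y(\mathcal Y(v_1,z_1-z_2)v_2,z_2)$, and the commutator formula for the modes $\varpi_n$ gives Li's identity

$$g\Delta(z_2)\,\mathcal Y(v_1,z_1-z_2)=\mathcal Y\big(g\Delta(z_1)v_1,z_1-z_2\big)\,g\Delta(z_2).$$

So twisting both factors of the product is the same as twisting the outer operator of the iterate. Thus $\mathsf F_g$ is a right module functor, and is canonically isomorphic to $J\otimes-$ with $J=\mathsf F_g(\mathbf 1)$.

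Take $g=g_J$. For a fixed point $a$, let $\tau_a$ be the linear automorphism of $\widehat V_a$ that fixes the highest weight vector and satisfies $\tau_au=\sigma_g(u)\tau_a$ for $u\in\hat{\mathfrak g}$. We choose

$$\phi_{J,a}:\ J\otimes a\cong\mathsf F_{g_J}(a)\xrightarrow{\ \tau_a^{-1}\ }a.\tag{4.3}$$

The map (2.3) then becomes

$$\mathcal Y\mapsto\tau_b^{-1}\,\mathcal Y(g_J\Delta(z)\,\cdot,z)\,\tau_a.\tag{4.4}$$

*In this basis $\omega_a$ and $F_a$ do not depend on $a$.* To see this, write $g_Kg_J=g_{JK}u$ with $u\in\mathbb T$. As module functors, $\mathsf F_{g_J}\mathsf F_{g_K}=\mathsf F_{g_{JK}u}$. The action of $u$ on modules is an isomorphism of module functors $\mathsf F_{g_{JK}}\to\mathsf F_{g_{JK}u}$, and it multiplies the highest weight vector of $\widehat V_a$ by $u^a$. Hence

$$\phi_{J,a}(1_J\otimes\phi_{K,a})=u^a\,\phi_{JK,a}(\mathsf n\otimes1_a),$$

with an isomorphism $\mathsf n:J\otimes K\to JK$ that is independent of $a$.

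Now $g_J$, $g_K$ and $g_{JK}$, and hence $u$, lie in the derived group of the centralizer of $\mathfrak t^J\cap\mathfrak t^K$. Two fields fixed by $J$ and $K$ differ by a weight in $\mathfrak t^J\cap\mathfrak t^K$. Such a weight is trivial on the maximal torus of that derived group. So $u^a$ is the same for all these fields, which proves the claim.

### 4.3 Determination of the matrix $S^J$

Assume that $J$ has a fixed point, and put

$$\Lambda=\{\lambda\in\mathfrak t^J:\ \kappa p+\lambda\in P\}.$$

This is a coset of $M^*$, on which $\widehat W^J$ acts as $W^J\ltimes\kappa M$. Writing $a+\rho=\kappa p+\lambda_a$, the fixed points $a$ correspond to the points $\lambda_a\in\Lambda$ in the interior of the fundamental alcove.

The function $q(\lambda)=e^{i\pi|\lambda|^2/\kappa}$ on $P$ is invariant under $W\ltimes\kappa Q^\vee$. Since $p\perp\mathfrak t^J$, the same function on $\Lambda$ is $\widehat W^J$-invariant. Consequently $\kappa M\subset M^*$, and $\Lambda$ is the set of $\lambda$ with

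$$e^{2\pi i(\lambda,m)}=\upsilon(m):=(-1)^{\kappa|m|^2}\quad\text{for all }m\in M.\tag{4.5}$$

In Appendix C we compute the trace of (4.4). The result is

$$N^J_x(a,b)=\sum_{w\in\widehat W^J}\varepsilon(w)\,n_x(\lambda_b-w\lambda_a),\qquad\varepsilon(w)=\det(w)\,s^{\lambda_a-w\lambda_a},\tag{4.6}$$

where $\det(w)$ is the determinant of the linear part on $\mathfrak t^J$. By (c), $\varepsilon$ is unchanged if $\lambda_a$ is replaced by any point of $\Lambda$. So $\varepsilon$ is a character of $\widehat W^J$. It takes the values $\pm1$, and it is $-1$ on each reflection that fixes a point of $\Lambda$.

*Eigenvectors.* Call a function $u$ on $\Lambda$ equivariant if $u(w\lambda)=\varepsilon(w)u(\lambda)$. Such functions vanish on all walls, so they are the same thing as functions on the fixed points. Since $n_x$ is $W^J$-invariant, (4.6) gives

$$\sum_bN^J_x(a,b)\,u(\lambda_b)=\sum_{\mu\in M^*}n_x(\mu)\,u(\lambda_a+\mu).$$

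Let $\Lambda'$ be the set of $\nu\in\mathfrak t^J$ for which $e^{2\pi i(\nu,m)}$ equals the value of $\varepsilon$ on the translation by $\kappa m$, for all $m\in M$. By Fourier inversion, the functions

$$u_\nu(\lambda)=\sum_{w\in W^J}\varepsilon(w)e^{-2\pi i(w\lambda,\nu)/\kappa},\qquad\nu\in\Lambda',$$

span the equivariant functions. By (3.5),

$$N_x^Ju_\nu=\mathrm{ch}_x\big(e^{-2\pi i(p+\nu/\kappa)}\big)\,u_\nu.\tag{4.7}$$

*The sign character.* We claim that $\Lambda'=\Lambda$, or equivalently that $s^{-\kappa m}=\upsilon(m)$. Both sides are signs and $s$ does not depend on the level. So we may replace $\kappa$ by a large odd multiple, at which fixed points still exist and all fundamental weights are fields.

Choose $\nu$ with $u_\nu\ne0$. By (2.5), its eigenvalues (4.7) are $\mathrm{ch}_x(e^{-2\pi i(c+\rho)/\kappa})$ for some field $c$. The fundamental characters separate semisimple conjugacy classes. Hence $\kappa p+\nu\in P$, which proves the claim.

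Let $w_m\in W^J$ be a reflection, with $m\in M$ a primitive vector normal to its mirror. Composing it with the translation by $\kappa m$ gives the reflection in the hyperplane $(\lambda,m)=\kappa|m|^2/2$. This hyperplane meets $\Lambda$ by (4.5). Therefore

$$\varepsilon(w_m)=-(-1)^{\kappa|m|^2}.\tag{4.8}$$

*The normalization.* Define

$$\breve S_{ab}=|M^*/\kappa M|^{-1/2}\sum_{w\in W^J}\varepsilon(w)\,e^{-2\pi i(w\lambda_a,\lambda_b)/\kappa}.\tag{4.9}$$

This is the finite Fourier transform on $\Lambda/\kappa M$, restricted to equivariant functions, so it is unitary. By (4.7), its column $c$ is an eigenvector of every $N_x^J$ with eigenvalue $S_{xc}/S_{0c}$. These eigenvalues separate the fields $c$. Comparing with (2.5), we find $S^J=\breve SD$ with $D$ diagonal and invertible.

By (4.5), $\Lambda$ is the characteristic coset of an integral lattice. The formula of van der Blij [21] then states

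$$\sum_{\nu\in\Lambda/\kappa M}q(\nu)=|M^*/\kappa M|^{1/2}e^{i\pi\ell/4}.$$

For $\lambda,\lambda'\in\Lambda$ we have $\lambda+\lambda'\in M^*$ and

$$e^{-2\pi i(\lambda+\lambda',\nu)/\kappa}q(\nu)=q(\nu-\lambda-\lambda')\,q(\lambda+\lambda')^{-1}.$$

Summing over $\nu$ gives $\breve Sq\breve S=e^{i\pi\ell/4}q^{-1}\breve Sq^{-1}$.

On the fixed points $T=t_0q$, with $t_0=e^{i\pi(\kappa|p|^2-\dim\mathfrak g/12)}$. So (2.4) becomes

$$\breve SDT\breve S=T^{-1}\breve ST^{-1}=t_0^{-3}e^{-i\pi\ell/4}\,\breve ST\breve S.$$

Hence $D$ is the scalar $t_0^{-3}e^{-i\pi\ell/4}$.

**Theorem 2.** *For every simple $\mathfrak g$, every level $k\ge1$ and every current $J$ coming from the center of $G$, in the basis (4.3),*

$$S^J=\exp\Big(i\pi\Big[\frac{\dim\mathfrak g-\ell}{4}-3\kappa|p|^2\Big]\Big)\,\breve S,\tag{4.10}$$

*with $\breve S$ given by (4.8) and (4.9).*

If the order of $J$ divides $\kappa$, then $0\in\Lambda$ and $\varepsilon=\det$. In that case (4.9) is the Kac–Peterson sum of the orbit Lie algebra.

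When fixed points exist, the only other cases are $B_r$ and $C_{2n}$ with $\kappa$ odd. There $M=\mathbb Z^\ell$, and the sum in (4.9) is $\det\big(2\cos(2\pi\lambda_{a,i}\lambda_{b,j}/\kappa)\big)$. Substituting $\lambda_i=\kappa/2-\nu_i$ turns this into $\det\big(2\sin(2\pi\nu_{a,i}\nu_{b,j}/\kappa)\big)$, up to an overall sign and conjugation by a diagonal matrix of signs. This is the Kac–Peterson sum of the orbit Lie algebra $A^{(2)}_{2\ell}$. Theorem 2 thus proves the conjecture of [1].

For $J=1$, (4.10) is the usual matrix $S$. For $SU(2)_k$ it gives $S^J=e^{-3\pi ik/8}$.

Reversing the braiding does not change (2.3) or (3.2). Using the other sign in (3.5), the same proof shows that the conjugate theory has the complex conjugate matrix $S^J$ in the same basis.

### 4.4 Extended WZW-models

Let $\mathcal C$ be a tensor product of WZW-models, conjugates of WZW-models, and theories all of whose fields are simple currents. We use the product of the bases (4.3). Then $S^L$ is the tensor product of the matrices of the factors, and $F=F_a$ and $\omega_a$ are independent of $a$.

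Let $Z_0$ be the set of currents that have a fixed point. It is the stabilizer of a single field, as one checks factor by factor. For $A_{n-1}$ take $(k/e)\sum_{j=0}^{e-1}\Lambda_{jn/e}$ with $e=\gcd(n,k)$, where the $\Lambda_i$ are the affine fundamental weights. For $D_{2n}$ take $(k/2)\Lambda_n$ if $k$ is even; for odd $k$ no non-trivial current has a fixed point. In the remaining WZW factors the currents form a cyclic group of prime power order, whose subgroups are nested.

Thus $\omega_a$ is the restriction of one function $\omega_0$, which is a 2-cocycle on $H_0=H\cap Z_0$ with commutator $F$. Let $\omega$ be any normalized 2-cocycle on $Z_0$ with the same commutator on $H_0$.

On $H_0$ the ratio $\omega_0/\omega$ is a symmetric cocycle, hence a coboundary. We remove it by rescaling the $\phi_{h,a}$ by constants independent of $a$. If $J\notin H$, the remaining ratio on $H_0\times(JH\cap Z_0)$ is a 1-cocycle on a free $H_0$-orbit. It has the form $c(hL)/c(L)$ and is removed by rescaling the $\phi_{L,a}$ in the same way. Neither step changes any $S^L$. This gives our main result.

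**Theorem 3.** *For every simple current extension of such a theory, and every current $J$ local with respect to $H$, the matrix $S^{JH}$ is given by (4.2). In it, $S^L$ is the tensor product of the matrices of the factors, given by (4.10) or its conjugate (or by $T^{-3}$ for the exceptional current of $E_8$), and*

$$\psi(h)\psi(L)=\omega(h,L)\,\psi(hL).$$

*Here $\omega$ is any normalized 2-cocycle on $Z_0$ with commutator $F$ on $H\cap Z_0$, the same for all fields. An explicit choice is (5.1).*

For $J=1$ this is the matrix $S$ of a modular category. Its Verlinde coefficients are therefore non-negative integers.

## 5. Properties of the formula

### 5.1 Twists and the cocycle

The twist of a tensor product is the product of the twists of the factors. On a cyclic group, $F(J^m,J^n)=\theta_J^{mn}$. This leaves only $D_{2n}$ at even level, where $F(J_v,J_v)=1$ and $F(J_s,J_s)=(-1)^{kn/2}$.

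To find $F(J_v,J_s)$, apply (3.1) with $a=\frac k2\Lambda_n$ and $b=\frac k2(\Lambda_0+\Lambda_1)$. Here $\lambda_b=(2n-2,\dots,2,1)$. So $S^{J_v}_{ab}$ is proportional to the Vandermonde type determinant $\det\big(\sin(2\pi j\lambda_{a,i}/\kappa)\big)$, which is non-zero. Hence

$$F(J_v,J_s)=S_{J_sb}/S_{0b}=(-1)^{k/2}.$$

In particular all twists are signs. Decompose $Z_0$ into cyclic factors with generators $K_i$, and write $F(K_i,K_j)=(-1)^{f_{ij}}$. Put

$$\omega\Big(\prod K_i^{x_i},\prod K_j^{y_j}\Big)=(-1)^{\sum_{i>j}(f_{ij}+f_{ii}f_{jj})x_iy_j}.\tag{5.1}$$

This is a bicharacter, hence a cocycle. Its commutator equals $F$, except for an extra sign when both currents have half-integer spin. So it serves for every $H$.

If $F$ is trivial on $H_0$, we may instead take $\omega=1$. Then (4.2) is the formula of [2], whose additional phases amount to a choice of the constant in $\psi|_{\mathcal U_a^J}$.

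For simple $\mathfrak g$ this covers all cases except $H=\mathbb Z_2\times\mathbb Z_2$ with non-trivial $F$. There every $\mathcal U_a$ has order at most 2, and we can change $\omega$ by a coboundary so that $\omega(h,h)=1$ for all $h$. Hence *the formulas of [1,2] are correct for every simple Lie algebra.*

### 5.2 A counterexample

The theory $SU(2)_2$ has fields $0,1,2$, and its current $J=2$ fixes the field $1$. We have

$$S_{00}=S_{02}=\tfrac12,\qquad S_{10}=-S_{12}=2^{-1/2},\qquad S_{11}=0,\qquad S^J_{11}=e^{-3\pi i/4}.$$

Arrange nine copies in a $3\times3$ array, so that currents are sets of cells and $F(h,h')=(-1)^{|h\cap h'|}$. Let $H$ consist of the sets that meet each row and each column in an even number of cells. It has order 16, and its elements have integer spin.

Let $a_i$ have label $0$ in row $i$ and label $1$ elsewhere. This field is local. For a pair $v$ of columns, let $h_{i,v}$ be the $2\times2$ block in the columns $v$ that avoids row $i$. Then $\mathcal S_{a_i}=\mathcal U_{a_i}$ consists of $1$ and the three blocks $h_{i,v}$. Give each $a_i$ the trivial character, and use (2.1) to evaluate the fusion coefficient

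$$N=\sum_{\delta=(d,\chi)}\frac{S_{a_1\delta}S_{a_2\delta}S_{a_3\delta}}{S_{0\delta}}.$$

Let $B$ be the set of cells in which $d$ has label $1$. Since $S_{11}=0$, a current can contribute to $S_{a_i\delta}$ only if it equals the part of $B$ outside row $i$. As this must hold for all three $i$, the set $B$ is empty or consists of two full columns.

In what follows, the signs $\pm$ come from factors $S_{12}$. They cancel in the product over $i$, because each cell has label $1$ in exactly two of the $a_i$.

- **$B$ empty.** There are $2^9/16=32$ fields $\delta$, with $S_{a_i\delta}=\pm2^{-4}$ and $S_{0\delta}=2^{-5}$. They contribute $\frac14$.

- **$B$ equal to the columns $v$.** Now $\mathcal S_d=\mathcal U_d=\{1,h_{1,v},h_{2,v},h_{3,v}\}$. There are two orbits, giving eight fields $\delta$. For these, $S_{0\delta}=2^{-4}$ and $S_{a_i\delta}=\pm2^{-3}\,(e^{-3\pi i/4})^4\,\chi(h_{i,v})^{-1}$. Each field contributes $-\frac1{32}\prod_i\chi(h_{i,v})^{-1}$.

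Since $h_{1,v}h_{2,v}h_{3,v}=1$, an ordinary character has $\prod_i\chi(h_{i,v})=1$. So (2.1) gives

$$N=\tfrac14-3\cdot\tfrac14=-\tfrac12 .$$

Thus the formulas of [1,2], with the tensor product matrices $S^J$ prescribed there, are false in general. This cannot be repaired by a different choice of $S^J_{11}$, since that number is forced by (2.4).

Now use Theorem 3, numbering the cells row by row in (5.1). The cocycle is trivial on each $\mathcal U_{a_i}$. On $\mathcal U_d$ it satisfies $\omega(h_{1,v},h_{2,v})=-1$ and $\omega(h_{3,v},h_{3,v})=1$. Hence $\prod_i\chi(h_{i,v})=-1$, and

$$N=\tfrac14+3\cdot\tfrac14=1.$$

The nine currents $h_{i,v}$ form the magic square of Mermin and Peres [22]. The cocycle can be trivialized on each row and each column of that square separately, but not on all six at once. This is what (2.1) overlooks.

## 6. Conclusions

We have shown that the one-point matrices of simple currents in WZW-models are given by the orbit Lie algebras. We have also proved the fixed point resolution formula for their simple current extensions, after correcting it by a cocycle that is not needed for simple Lie algebras.

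Two limitations remain. First, resolving a fixed point occasionally creates a new simple current, a case left aside in [2]. Formula (4.1) covers such currents, but in terms of one-point matrices of non-invertible fields, which we have not evaluated in closed form. Second, Theorem 3 applies to the modular category produced by simple current field identification in a coset theory. We have not addressed whether that category is the representation category of the coset chiral algebra.

## Appendix A. One-point blocks

Consider natural transformations $\alpha_y:J\otimes y\to y$. They have a basis $e_b$, labelled by the fixed points, where the only non-zero component of $e_b$ on a field is $\phi_{J,b}/d_b$. Writing $\mathrm{ptr}$ for the right partial trace, put

$$(\mathsf S\alpha)_y=\mathcal D^{-1}\sum_bd_b\,\mathrm{ptr}_b\,\Phi_{y,b},$$

$$\Phi_{y,b}=\mathsf M^{-1}_{y,b}(1_y\otimes\alpha_b)(R_{J,y}\otimes1_b)=R_{y,b}^{-1}(\alpha_b\otimes1_y)(1_J\otimes R_{b,y}^{-1}).$$

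The two expressions for $\Phi$ agree by naturality of the braiding. The first shows that $\mathsf Se_b=\sum_aS^J_{ab}e_a$.

Let $f$ be a function on the fields, acting diagonally. Use the first expression for the outer $\mathsf S$ in $\mathsf Sf\mathsf S$ and the second for the inner one. Cyclicity of the partial trace and the identity

$$\mathsf M^{-1}_{a\otimes b,c}=(1\otimes R_{b,c}^{-1})(\mathsf M_{a,c}^{-1}\otimes1)(1\otimes R_{c,b}^{-1})$$

then give

$$(\mathsf Sf\mathsf S\alpha)_a=\mathcal D^{-2}\sum_bd_b\,\mathrm{ptr}_b\big[\Omega_{a\otimes b}(1_a\otimes\alpha_b)(R_{J,a}\otimes1_b)\big],\qquad\Omega_z=\sum_cd_cf(c)\,\mathrm{ptr}_c\mathsf M^{-1}_{z,c}.$$

For $f=1$, $\Omega_z$ is $\mathcal D^2$ times the projector on the vacuum [15, §3.1]. So $(\mathsf S^2\alpha)_a$ is a non-zero multiple of $\alpha_{a^*}$ with its legs bent, and $\mathsf S$ is invertible.

For $f=\theta$ one has $\Omega_z=\mathcal De^{2\pi ic/8}\theta_z^{-1}$ [15, §3.1]. Since $\theta_{a\otimes b}=\mathsf M_{a,b}(\theta_a\otimes\theta_b)$, this gives (2.4).

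Next put $(\mathsf N_x\alpha)_y=\mathrm{ptr}_x\,\alpha_{y\otimes x}$. Choose dual bases $f_i:a\otimes x\to b$ and $f^i:b\to a\otimes x$, so that $\mathrm{ptr}_x(f^if_j)=\delta_{ij}d_b/d_a$. Naturality of $e_b$ then gives $\mathsf N_xe_b=\sum_aN^J_x(a,b)e_a$. Finally,

$$\Phi_{y\otimes x,b}=(1\otimes R_{x,b}^{-1})(\Phi_{y,b}\otimes1_x)(1\otimes R_{b,x}^{-1}).$$

Tracing over $x$ and $b$ produces the factor $\mathrm{ptr}_x\mathsf M^{-1}_{b,x}=S_{xb}/S_{0b}$. This proves (2.5).

## Appendix B. Folding the alcove

Let $\mathfrak t_J$ be the orthogonal complement of $\mathfrak t^J$. Since $\sigma$ has a fixed point, $\varpi$ and $p$ lie in $\mathfrak t_J$. A representative of $\bar\sigma$ centralizes $\mathfrak t^J$. So $\bar\sigma$ belongs to the Weyl group of the simply connected group $G_J$, and the roots of $G_J$ span $\mathfrak t_J$.

**Proof of (b).** On $\mathfrak t_J$, $\sigma$ acts as an element of the extended affine Weyl group of $G_J$. It preserves the alcove containing the projection of $\mathcal A$, and $p$ is its only fixed point. It therefore permutes the vertices of each simplex factor of that alcove transitively. All vertices are then special, so $G_J=\prod SU(n_i)$. Moreover $\bar\sigma$ is an $n_i$-cycle in each factor, and $p$ is the barycenter of the alcove.

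A monomial matrix of determinant one over an $n$-cycle has characteristic polynomial $z^n+(-1)^n$. So does $e^{\pm2\pi ip}$, which is conjugate to $e^{2\pi i\rho/n}$ in $SU(n)$. This proves (b).

**Proof of (a).** The space $p+\mathfrak t^J$ contains the barycenter of $\mathcal A$, whose stabilizer in $\widehat W$ is trivial. Hence $\widehat W^J$ is the stabilizer of $p+\mathfrak t^J$ and acts faithfully on it.

Let $w\in\widehat W$ have a linear part that preserves $\mathfrak t^J$. The $\mathfrak t_J$-component of $wp$ is the barycenter of an alcove of $G_J$. So $w'w\in\widehat W^J$ for some $w'$ in the affine Weyl group of $G_J$. The elements $w'w$ and $w$ induce the same map on $\mathfrak t/\mathfrak t_J\cong\mathfrak t^J$. This shows that $\widehat W^J=W^J\ltimes M$.

By [23, Proposition 3.3], $\widehat W^J$ is generated by the longest elements $w_O$ attached to the $\sigma$-orbits $O$ of affine nodes; it is trivial if there is only one orbit. These elements act as the reflections in the walls of $\mathcal A\cap(p+\mathfrak t^J)$.

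**Proof of (c).** Let $\bar e_i,\bar f_i$, $0\le i\le r$, be the affine Chevalley generators evaluated at $t=1$. A representative $g$ of $\bar\sigma$ maps $\bar e_i$ to $c_i\bar e_{\sigma i}$. After multiplying $g$ by an element of $\mathbb T$ we may assume $c_1=\dots=c_r=1$.

By Kostant [24], some invariant polynomial restricts on $\sum y_i\bar e_i$ to a non-zero multiple of $\prod y_i^{m_i}$, where the $m_i$ are the marks. Hence $c_0=1$ as well, and $\mathrm{Ad}(g\,t^\varpi)$ permutes the Chevalley generators. As $g$ centralizes $\mathfrak t^J$, it factorizes as $g_Js$.

The elements $e^{\bar e_i}e^{-\bar f_i}e^{\bar e_i}$, $i\in O$, obey the braid relations and are permuted by $g$. Their product along a reduced word for $w_O$ therefore commutes with $g$. It follows that $\mathrm{tr}(g|V_x[\mu])=n_x(\mu)s^\mu$ is $W^J$-invariant, for every dominant weight $x$. By (3.5), so is $n_x(\mu)$. Choosing $V_x$ with extremal weight $\mu$ makes $n_x(\mu)\neq0$. Hence $s^\mu$ is $W^J$-invariant.

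## Appendix C. The trace formula

Let $\hat{\mathfrak n}_-=\mathfrak n_-\oplus t^{-1}\mathfrak g[t^{-1}]$ act on $\mathcal M=V_x\otimes\widehat V_a$, where $V_x$ is the evaluation module at $t=1$. A subscript $b$ denotes the weight space for the finite Cartan subalgebra.

**Intertwining operators.** Restrict $\mathcal Y(\cdot,1)$ to $V_x$ and pair with the highest weight covector of $\widehat V_b$. This identifies $\mathrm{Hom}(a\otimes x,b)$ with the dual of $H_0(\hat{\mathfrak n}_-,\mathcal M)_b$ [25]. Since $\Delta(1)$ is the identity on $V_x$, the map (4.4) is the transpose of $g_J\otimes\tau_a$. So

$$N^J_x(a,b)=\mathrm{tr}\big(g_J\otimes\tau_a\,\big|\,H_0(\hat{\mathfrak n}_-,\mathcal M)_b\big).$$

**Vanishing.** Teleman's theorem [12, Theorem 0] says that for $a,x,b$ integrable at level $k$, the module $V_b$ does not occur in $H_j(t^{-1}\mathfrak g[t^{-1}],\mathcal M)$ for $j>0$. By Kostant's theorem, $H_i(\mathfrak n_-,V_\nu)$ has the dominant weight $b$ only if $i=0$ and $\nu=b$. The Hochschild–Serre spectral sequence then gives

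$$H_j(\hat{\mathfrak n}_-,\mathcal M)_b=0\quad\text{for }j>0.$$

We may therefore compute the trace as an Euler characteristic.

**The Euler characteristic.** Take a minimal free resolution $U(\hat{\mathfrak n}_-)\otimes E_j$ of $\widehat V_a$, graded by the affine root lattice. It can be chosen equivariant for the diagram automorphism $\mathrm{Ad}(g_Js\,t^\varpi)$, which has finite order. By Garland and Lepowsky [26], $E_j\cong H_j(\hat{\mathfrak n}_-,\widehat V_a)$ is a sum of lines $\mathbb C_w$ of weight $w\cdot a=w(a+\rho)-\rho$, one for each $w\in\widehat W$ of length $j$.

Tensoring with $V_x$ gives a free resolution of $\mathcal M$. So $H_*(\hat{\mathfrak n}_-,\mathcal M)_b$ is the homology of a finite-dimensional complex

$$\bigoplus_{w\in\widehat W}V_x[\,b-w\cdot a\,]\otimes\mathbb C_w .$$

The automorphism permutes the summands by $w\mapsto\sigma w\sigma^{-1}$, so only $w\in\widehat W^J$ contribute to the trace. Let $\eta_w$ be the eigenvalue of the diagram automorphism on $\mathbb C_w$.

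The resolution shows that the twining character of $\widehat V_a$, divided by that of $U(\hat{\mathfrak n}_-)$, equals

$$\sum_{w\in\widehat W^J}(-1)^{l(w)}\eta_w\,e^{w\cdot a}.$$

By [3] and [23, Theorem 3.1], the same quotient is the Weyl numerator of the orbit Lie algebra, $\sum_{w\in\widehat W^J}\det(w)\,e^{w\cdot a}$. Hence $(-1)^{l(w)}\eta_w=\det(w)$.

Replacing $g_Js$ by $g_J$ multiplies the eigenvalue on $\mathbb C_w$ by $s^{a-w\cdot a}=s^{\lambda_a-w\lambda_a}$. Since $b-w\cdot a=\lambda_b-w\lambda_a$, the alternating sum of traces is (4.6).

## References

1. J. Fuchs, A.N. Schellekens and C. Schweigert, Nucl. Phys. B473 (1996) 323, hep-th/9601078.
2. A.N. Schellekens, *Fixed point resolution in extended WZW-models*, preprint NIKHEF/99-016 (1999), arXiv:math/9905153.
3. J. Fuchs, A.N. Schellekens and C. Schweigert, Commun. Math. Phys. 180 (1996) 39.
4. P. Bantay, Int. J. Mod. Phys. A13 (1998) 175.
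5. M. Müger, Adv. Math. 150 (2000) 151; A. Bruguières, Math. Ann. 316 (2000) 215.
6. A. Kirillov Jr. and V. Ostrik, Adv. Math. 171 (2002) 183.
7. J. Fuchs, I. Runkel and C. Schweigert, *TFT construction of RCFT correlators I, III*, hep-th/0204148 and hep-th/0403157.
8. D. Bulmash and M. Barkeshli, arXiv:2109.10922, Appendix A.
9. E. Meinrenken, *Verlinde formulas for nonsimply connected groups*, arXiv:1706.04045.
10. J. Fuchs and C. Schweigert, *The action of outer automorphisms on bundles of chiral blocks*, hep-th/9805026.
11. J. Hong, *Conformal blocks, Verlinde formula and diagram automorphisms*, arXiv:1610.02975.
12. C. Teleman, Commun. Math. Phys. 173 (1995) 265; see also S. Kumar, *Conformal Blocks, Generalized Theta Functions and the Verlinde Formula* (Cambridge University Press), chapter 4.
13. Y.-Z. Huang, Commun. Contemp. Math. 10 (2008) 871.
14. G. Moore and N. Seiberg, Commun. Math. Phys. 123 (1989) 177; P. Bantay and P. Vecsernyés, hep-th/9506186.
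15. B. Bakalov and A. Kirillov Jr., *Lectures on Tensor Categories and Modular Functors* (AMS, 2001).
16. T. Creutzig, S. Kanade and R. McRae, arXiv:1705.05017.
17. J. Fuchs, Commun. Math. Phys. 136 (1991) 345.
18. A. Borel, R. Friedman and J. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002).
19. J. Fröhlich, J. Fuchs, I. Runkel and C. Schweigert, Adv. Math. 199 (2006) 192.
20. H. Li, J. Algebra 196 (1997) 436.
21. F. van der Blij, Indag. Math. 21 (1959) 291.
22. N.D. Mermin, Phys. Rev. Lett. 65 (1990) 3373; A. Peres, Phys. Lett. A151 (1990) 107.
23. J. Fuchs, U. Ray and C. Schweigert, J. Algebra 191 (1997) 518, q-alg/9605046.
24. B. Kostant, Amer. J. Math. 81 (1959) 973.
25. I. Frenkel and Y. Zhu, Duke Math. J. 66 (1992) 123; A. Beauville, *Conformal blocks, fusion rules and the Verlinde formula*, alg-geom/9405001.
26. H. Garland and J. Lepowsky, Invent. Math. 34 (1976) 37.
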